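\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Categorical Moy-Prasad theory, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Yang's generation theorem, which identifies the depth $\geq r$ quotient of $D(G((t))/K_{x,r+})$ with its localization to the semistable locus. After one extension of the ground field, both halves of the theorem can be tested on delta sheaves. There they become the computation one would make in the Hecke algebra of a $p$-adic group. The proof applies to every connected reductive group, at every depth and level, and uses nothing about the depth filtration except its definition.
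\end{abstract}

\tableofcontents

\section{Introduction}

The depth of an irreducible representation of a reductive $p$-adic group measures its wild ramification. Moy-Prasad defined it in \cite{MP} by means of a family of compact open subgroups $K_{x,r+}\subseteq K_{x,r}$. They also showed how to read it off: the depth is $r>0$ exactly when the representation contains a semistable character of some $K_{x,r}/K_{x,r+}$. Such a character is called an unrefined minimal K-type.

In the local geometric Langlands program, representations are replaced by categories with an action of the loop group $G((t))$. Chen-Kamgarpour carried the notion of depth over to this setting in \cite{CK}, and Yang refined it to a filtration in \cite{Y}. The main theorem of that paper, \cite[Theorem 3.2]{Y}, is a categorical form of the theory of minimal K-types:
\[\tau_{\geq r}D(G((t))/K_{x,r+})\cong D(G((t))/K_{x,r+})^{\circ}.\]
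The left side is the quotient by the objects of depth less than $r$, and the right side is the localization to semistable characters. This theorem underlies the computations of depth for Kac-Moody modules and Whittaker sheaves in \cite{Y}, as well as Raskin-Yang's proof of the Frenkel-Gaitsgory localization conjecture in \cite{RY}.

We give a simpler proof. For a $p$-adic group, the corresponding statement is checked on one group element $g$ and one character $\xi$ at a time. A D-module, however, need not be built from delta sheaves at $k$-points, and most of the proof in \cite{Y} is spent on letting $g$ and $\xi$ vary in families. Our observation is that this work can be skipped. Each half of the theorem says that a certain continuous functor on a category of D-modules is zero, and such a functor is zero as soon as it kills the delta sheaves at points over a large enough field. Once this is known, each half takes a few lines.

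In Section 2 we recall the definitions. In Section 3 we state the theorem, deduce the generation statements of \cite{Y} from it, and prove it. The proof has two inputs: a lemma of Moy-Prasad on semistable characters, and the fact about delta sheaves just mentioned. Neither is new, and we prove both, the second in the appendix. No result of \cite{Y} is used. Section \ref{comparison} compares the two proofs and gives further attributions.

\subsection{Notation}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $0$, and let $T$ be a maximal torus. By a category we mean a presentable dg-category. Functors are continuous, and generation is under colimits and shifts. We write $D(X)$ for D-modules on $X$, $\delta_z$ for the delta sheaf at a point, and $\omega$ for the dualizing sheaf. Levels are omitted from the notation until Section \ref{levels}.

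A $G((t))$-category is a module over the convolution category $\cH=(D(G((t))),\star)$. We use the following standard formalism from \cite{Beraldo}. For a pro-unipotent compact open subgroup $H\subseteq G((t))$, let $e_H\in\cH$ be the constant sheaf on $H$. It is idempotent, and
\begin{equation}\label{rules}
e_H\star\delta_g\cong\delta_g\star e_{g^{-1}Hg},\qquad e_H\star e_{H'}\cong e_H\quad\text{for }H'\subseteq H.
\end{equation}
The invariants $C^H\cong\Hom_{G((t))}(D(G((t))/H),C)$ form the full subcategory $e_H\star C$ of $C$, and these subcategories generate $C$ as $H$ shrinks. The two quotients of $G((t))$ by $H$ are ind-schemes of ind-finite type, with
\[D(G((t))/H)=\cH\star e_H,\qquad D(H\backslash G((t)))=e_H\star\cH.\]
The delta sheaf at the coset $Hg$ is $e_H\star\delta_g$.

Finally, fix an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. A subscript $\Omega$ denotes extension of scalars, so that $C_\Omega=C\otimes\Vect_\Omega$, and likewise for functors. Then $D(X)_\Omega$ is the category of D-modules on the $\Omega$-(ind-)scheme $X_\Omega$, and $\cH_\Omega$ is the convolution category of the loop group of $G_\Omega$. In particular, \eqref{rules} holds in $\cH_\Omega$ for $g\in G(\Omega((t)))$. We drop the subscript from objects and subgroups that are defined over $k$.

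\section{Definitions}

\subsection{Moy-Prasad subgroups}

Let $\mathfrak{g}_\alpha$ be the weight spaces of $T$ on $\mathfrak{g}$, the weight $0$ included. For $y\in X_*(T)\otimes\mathbb{R}$ and $s\geq 0$, the Lie algebra of the subgroup $K_{y,s}\subseteq G((t))$ is topologically spanned by the $\mathfrak{g}_\alpha t^i$ with $\langle\alpha,y\rangle+i\geq s$. Strict inequality defines $K_{y,s+}$. Both are normal in the parahoric subgroup $P_y=K_{y,0}$. The quotient $L_y=P_y/K_{y,0+}$ is connected reductive with maximal torus $T$.

We fix $x\in X_*(T)\otimes\mathbb{R}$ and a real number $r>0$, and abbreviate
\[K=K_{x,r},\qquad e=e_{K_{x,r+}},\qquad M=D(G((t))/K_{x,r+})=\cH\star e.\]
The quotient $V=K/K_{x,r+}$ is a vector space, on which $P_x$ acts through $L_x$. Its weight space $V_\alpha$ is $\mathfrak{g}_\alpha t^{r-\langle\alpha,x\rangle}$ if the exponent is an integer, and zero otherwise. We view a point $\xi\in V^*(\Omega)$ as a homomorphism $K_\Omega\rightarrow\mathbb{G}_a$.

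A point of $V^*$ is unstable if the closure of its $L_x$-orbit contains $0$, and semistable otherwise. This gives a closed subvariety and its open complement,
\[i:V^*_{us}\rightarrow V^*,\qquad j:V^{*,\circ}\rightarrow V^*.\]
As $V^*_{us}$ is cut out by the homogeneous invariants of positive degree, its formation commutes with extension of scalars.

\subsection{Depth filtration}

\begin{definition}
For a $G((t))$-category $C$ and $s\geq 0$, let $C_{\leq s}$ be the full subcategory generated by the objects $A\star c$, where $A\in\cH$ and $c\in C^{K_{y,s+}}$ for some $y$. Let $C_{<r}$ be generated by the $C_{\leq s}$ with $s<r$, and put $\tau_{\geq r}C=C/C_{<r}$. We call $C$ purely of depth $r$ if $C_{<r}=0$ and $C_{\leq r}=C$.
\end{definition}

This agrees with \cite[Definition 2.5]{Y}. That definition uses the images of the action functors out of relative tensor products of $D(G((t))/K_{y,s+})$ with $C^{K_{y,s+}}$, and a relative tensor product is generated by pure tensors.

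For $s<r$ we have $K_{y,r}\subseteq K_{y,s+}$, with equality when $s$ is close to $r$. Hence $C_{<r}$ is generated by the objects
\begin{equation}\label{generators}
A\star e_{K_{y,r}}\star c,\qquad A\in\cH,\quad c\in C,\quad y\in X_*(T)\otimes\mathbb{R}.
\end{equation}
It is visibly stable under $\cH$.

\subsection{An auxiliary lemma}

The Fourier transform (see \cite{Beraldo}) is a monoidal equivalence between $(D(V^*),\otimes^!)$ and $(D(V),\star)$. For a linear subspace $U\subseteq V$, it matches $\omega_{U^\perp}$ with the constant sheaf on $U$. Composing with the inclusion $D(V)\subseteq M\subseteq\cH$, we get a functor
\[\Phi:D(V^*)\rightarrow M\]
which takes $\otimes^!$ to $\star$ and $\omega_{V^*}$ to $e$. The formula $m\mapsto m\star\Phi(\cF)$ makes $M$ a module over $D(V^*)$. For $\xi\in V^*(\Omega)$, put $\psi_\xi=\Phi_\Omega(\delta_\xi)$. These character sheaves obey the usual orthogonality relation.

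\begin{lemma}\label{characters}
Let $H\subseteq K_\Omega$ be a compact open subgroup. Then $e_H\star\psi_\xi\cong\psi_\xi$ if $\xi$ is trivial on $H$, and $e_H\star\psi_\xi=0$ otherwise.
\end{lemma}

\begin{proof}
The image of $H\rightarrow V_\Omega$ is a linear subspace $U$ and the kernel is pro-unipotent, so $e_H\star e$ is the constant sheaf on $U$. Thus
\[e_H\star\psi_\xi\cong e_H\star e\star\psi_\xi\cong\Phi_\Omega(\omega_{U^\perp}\otimes^!\delta_\xi).\]
The argument of $\Phi_\Omega$ is $\delta_\xi$ if $\xi\in U^\perp$, and zero if not.
\end{proof}

\section{Moy-Prasad generators}

\subsection{Statement of the main theorem}

Following \cite{Y}, put
\[M^{\circ}=D(G((t))/K_{x,r+})^{\circ}=M\otimes_{D(V^*)}D(V^{*,\circ}).\]
Applying $\Phi$ to the triangle $i_*\omega\rightarrow\omega\rightarrow j_*\omega$, we get a triangle in $M$, which we write as
\[e_{us}\rightarrow e\rightarrow e^{\circ}.\]
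Since $D(V^{*,\circ})$ is the category of modules over the idempotent algebra $j_*\omega$ in $D(V^*)$, the functor $M\rightarrow M^\circ$ is the quotient by the $\cH$-stable subcategory
\[M_{us}=\{m\in M\mid m\star e^\circ=0\}.\]

\begin{theorem}[Yang]\label{main}
The subcategories $M_{<r}$ and $M_{us}$ of $M$ are equal. Hence there is an equivalence of $G((t))$-categories
\[\tau_{\geq r}D(G((t))/K_{x,r+})\cong D(G((t))/K_{x,r+})^{\circ}.\]
\end{theorem}

For $r=0$ we set $C_{<0}=0$ and $M^\circ=M$, so that the equivalence is a tautology. Before the proof, we deduce the two generation statements, \cite[Corollaries 3.4 and 3.5]{Y}.

\begin{corollary}\label{pure}
Each $D(G((t))/K_{x,r+})^\circ$ is purely of depth $r$. Every nonzero $G((t))$-category $C$ purely of depth $r$ receives a nonzero equivariant functor from one of them.
\end{corollary}

\begin{proof}
We have $M=M_{\leq r}$, so $M^\circ=M/M_{<r}$ is purely of depth $r$. If $C_{<r}=0$, then by \eqref{generators} every equivariant functor $M\rightarrow C$ kills $M_{<r}$. Therefore
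\begin{equation}\label{hom}
\Hom_{G((t))}(M^\circ,C)\cong\Hom_{G((t))}(M,C)\cong C^{K_{x,r+}}.
\end{equation}
If moreover $C_{\leq r}\neq 0$, the right side is nonzero for some $x$.
\end{proof}

\begin{corollary}
Every nonzero $G((t))$-category $C$ receives a nonzero equivariant functor from $D(G((t))/K_{x,r+})^\circ$ for some $x$ and some $r\geq 0$.
\end{corollary}

\begin{proof}
The set of pairs $(x,r)$ with $C^{K_{x,r+}}\neq 0$ is nonempty. It is stable under translating $x$ by $\lambda\in X_*(T)$, as one sees by conjugating by $t^\lambda$. It is closed, because $K_{x,r+}\subseteq K_{x',r'+}$ for all $(x',r')$ near $(x,r)$. So $r$ attains a minimum on this set. At the minimum $C_{<r}=0$, and \eqref{hom} applies.
\end{proof}

The value $r=0$, which the statement in \cite{Y} leaves out, is needed here, as the example $C=\Vect$ shows.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Outline}

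The first input is the following fact about D-modules. It is proved in the appendix.

\begin{lemma}\label{points}
Let $X$ be an ind-scheme of ind-finite type over $k$, and let $F:D(X)\rightarrow C$ be a functor to any category. If $F_\Omega(\delta_z)=0$ for all $z\in X(\Omega)$, then $F=0$.
\end{lemma}

The second concerns a single character, and is proved in Section \ref{dichotomyproof}.

\begin{lemma}[Moy-Prasad]\label{dichotomy}
Let $\xi\in V^*(\Omega)$. Below, $g$ ranges over $G(\Omega((t)))$ and $y$ over $X_*(T)\otimes\mathbb{R}$.
\begin{enumerate}
\item If $\xi$ is semistable, it is nontrivial on $K\cap gK_{y,r}g^{-1}$ for all $g$ and $y$.
\item If $\xi$ is unstable, its kernel contains $gK_{y,r}g^{-1}$ for some $g$ and $y$.
\end{enumerate}
\end{lemma}

We apply Lemma \ref{points} twice, once with each part of Lemma \ref{dichotomy}.

\subsubsection{The first inclusion}

We show that $M_{<r}\subseteq M_{us}$. Fix $y$. Since $D(X\times Y)\cong D(X)\otimes D(Y)$, there is a functor
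\[F:D\big((K_{y,r}\backslash G((t)))\times V^{*,\circ}\big)\rightarrow M,\qquad A\boxtimes\cF\mapsto A\star\Phi(j_*\cF).\]
Take an $\Omega$-point $(K_{y,r}g,\xi)$ and put $H=g^{-1}K_{y,r}g$. By \eqref{rules}, $F_\Omega$ sends the delta sheaf at this point to
\[e_{K_{y,r}}\star\delta_g\star\psi_\xi\cong\delta_g\star e_H\star e_{H\cap K}\star\psi_\xi.\]
This vanishes by Lemma \ref{dichotomy}(1) and Lemma \ref{characters}. So $F=0$ by Lemma \ref{points}. In particular $e_{K_{y,r}}\star m\star e^\circ=0$ for every $m\in M$, and the generators \eqref{generators} of $M_{<r}$ lie in $M_{us}$.

\subsubsection{The second inclusion}

We show that $M_{us}\subseteq M_{<r}$. Let $q:M\rightarrow M/M_{<r}$ be the projection, and consider
\[F:D(V^*_{us})\rightarrow M/M_{<r},\qquad\cF\mapsto q(\Phi(i_*\cF)).\]
For $\xi\in V^*_{us}(\Omega)$, choose $g$ and $y$ as in Lemma \ref{dichotomy}(2). By Lemma \ref{characters} and \eqref{rules},
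\[\psi_\xi\cong e_{gK_{y,r}g^{-1}}\star\psi_\xi\cong\delta_g\star e_{K_{y,r}}\star(\delta_{g^{-1}}\star\psi_\xi).\]
The functor $\cH\otimes M\rightarrow M/M_{<r}$ given by $A\otimes m\mapsto q(A\star e_{K_{y,r}}\star m)$ is zero by \eqref{generators}, and hence so is its extension to $\Omega$. Thus $F_\Omega(\delta_\xi)=q_\Omega(\psi_\xi)=0$, and $F=0$ by Lemma \ref{points}. In particular $e_{us}\in M_{<r}$.

Now any $m\in M_{us}$ satisfies $m\cong m\star e\cong m\star e_{us}$. This lies in $M_{<r}$, because $M_{<r}$ is stable under $\cH$. The theorem follows.\qed

\subsubsection{Proof of Lemma \ref{dichotomy}}\label{dichotomyproof}

We work over $\Omega$ and use two classical theorems.
\begin{itemize}
\item The Bruhat decomposition \cite[\S 7.3]{BT}: every $g\in G(\Omega((t)))$ is a product $pnp'$ with $p\in P_x$, $p'\in P_y$ and $n\in N_G(T)(\Omega((t)))$. Conjugation by $n$ permutes the subgroups $K_{y,r}$, so $gK_{y,r}g^{-1}=pK_{y',r}p^{-1}$ for some $y'$.
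\item The Hilbert-Mumford criterion \cite[Theorem 2.1]{GIT}: $\xi$ is unstable if and only if some $L_x$-translate of $\xi$ is contracted to $0$ by a cocharacter $\lambda\in X_*(T)$.
\end{itemize}
Both assertions of the lemma are unaffected by conjugating $\xi$ by $P_x$.

Write $\xi=\sum\xi_\alpha$ with $\xi_\alpha\in V_\alpha^*$, and consider the open cone
\[\Sigma=\{v\in X_*(T)\otimes\mathbb{R}\mid\langle\alpha,v\rangle<0\text{ whenever }\xi_\alpha\neq 0\}.\]
As $\xi_\alpha$ has weight $-\alpha$, a cocharacter contracts $\xi$ exactly when it lies in $\Sigma$. On the other hand, the image of $K\cap K_{y,r}$ in $V$ is the sum of the $V_\alpha$ with $\langle\alpha,y-x\rangle\geq 0$. So $\xi$ is trivial on $K\cap K_{y,r}$ exactly when $y-x\in\Sigma$.

For (1), suppose that $\xi$ is trivial on $K\cap gK_{y,r}g^{-1}$. By the Bruhat decomposition, after conjugating $\xi$ we may assume that it is trivial on some $K\cap K_{y',r}$. Then the open cone $\Sigma$ is nonempty, so it contains a cocharacter, and $\xi$ is unstable.

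For (2), the Hilbert-Mumford criterion lets us assume that $\Sigma$ contains a cocharacter $\lambda$. Put $y=x+\epsilon\lambda$ with $\epsilon>0$ small. The inequalities $\langle\alpha,x\rangle+i<r$ all persist at $y$, so $K_{y,r}\subseteq K$. Since $y-x\in\Sigma$, the character $\xi$ is trivial on $K_{y,r}$.\qed

\subsection{Remarks and extensions}

\subsubsection{Levels}\label{levels}

At level $\kappa$, the sheaves on $G((t))$ and its quotients are twisted. As in \cite[\S 1.1]{Y}, the twisting splits canonically over pro-unipotent subgroups. These splittings are compatible with restriction and conjugation, because a central extension of such a group by $\mathbb{G}_m$ splits uniquely. So $e_H$ and $\Phi$ are defined as before, and \eqref{rules} holds, with $\delta_g$ determined up to isomorphism. The proof of Lemma \ref{points} applies verbatim to twisted D-modules, with $\cD$ a ring of twisted differential operators. The argument above therefore proves the theorem at every level.

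\subsubsection{Relation to earlier work}\label{comparison}

To our knowledge, the only previous proof of Theorem \ref{main} is the one in \cite{Y}. The division into two inclusions is taken from there. Lemma \ref{dichotomy} goes back to \cite[\S 6]{MP}, and our proof of it follows that of \cite[Lemma 3.6]{Y}; see \cite[\S 3.1]{Y2} for non-split groups. The role of $K\cap gK_{y,r}g^{-1}$ on a single double coset is explained, as motivation, in \cite[\S 3.2.1]{Y}.

What changes is the passage from points to categories. For the first inclusion, \cite{Y} performs a d\'evissage over Bruhat strata, passes to two successive smooth covers, invokes a K\"unneth theorem for stacks, and analyzes a family of classifying stacks over $L_x$. For the second, it identifies a convolution functor with a base change of a pushforward, and shows by proper descent that this pushforward generates. Both steps also draw on the structure theory of the depth filtration, which rests on the Morita-theoretic result of Ben-Zvi-Gunningham-Orem \cite{BGO}. Here all of this is replaced by two applications of Lemma \ref{points}.

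That lemma is the D-module form of the fact that residue fields generate the derived category of a Noetherian ring \cite{Neeman}, and we claim no novelty for it. Its quasi-coherent version is used for a different purpose in \cite[\S 2.3]{RY}, and geometric points play a similar role in \cite[\S 3.4]{BLR}. A related Noetherian induction proves \cite[Lemma A.1]{Y}.

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{points}]
The category $D(X)$ is generated by pushforwards from closed subschemes of finite type, so we may assume that $X$ is of finite type. We induct on $\dim X$. By the triangle attached to a closed subscheme and its complement, $D(X)$ is generated by the $*$-pushforwards from the strata of any finite stratification. These pushforwards preserve delta sheaves. We may therefore assume that $X=\Spec R$ is smooth and connected. By induction, $F$ kills every object supported on a proper closed subset.

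Now $D(X)$ is the derived category of right modules over the ring $\cD$ of differential operators, so it suffices to show that $F(\cD)=0$. Let $Q$ be the fraction field of $R$. Choose a $k$-embedding $Q\subseteq\Omega$, and let $\eta\in X(\Omega)$ be the resulting point. As $\cD$ is flat over $R$, we have an exact sequence
\[0\rightarrow\cD\rightarrow Q\otimes_R\cD\rightarrow(Q/R)\otimes_R\cD\rightarrow 0.\]
The last term is the filtered union of the modules $(f^{-1}R/R)\otimes_R\cD$, for $f\neq 0$. These are supported on proper closed subsets, so $F$ kills the last term.

The middle term is a direct summand of $\Omega\otimes_R\cD$, which is the image of $\delta_\eta$ under restriction of scalars $D(X)_\Omega\rightarrow D(X)$. Thus $F(\Omega\otimes_R\cD)$ is the image of $F_\Omega(\delta_\eta)=0$ under $C_\Omega\rightarrow C$. So $F$ kills the middle term too, and hence kills $\cD$.
\end{proof}

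\begin{remark}
The extension of scalars is needed. On $\mathbb{A}^1$, localization at the generic point is a nonzero functor which kills $\delta_z$ for every $z\in k$.
\end{remark}

\end{document}
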